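\documentclass[prl,onecolumn,english,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{Monotonic growth of non-local density fluctuations with inter-layer tunnelling in the bilayer Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the inter-layer tunnelling $t_\perp$ strengthens the non-local density fluctuations of the repulsive bilayer Hubbard model, an effect previously measured for two values of $t_\perp$ at one interaction strength and temperature. At sufficiently low filling the growth is strictly monotonic for every repulsion and every positive temperature, while the compressibility falls and the pressure rises. If the temperature is large compared with the in-plane tunnelling, the growth holds at every filling, uniformly in the repulsion, for $t_\perp/T$ in any bounded range. Some restriction is necessary, because the trend reverses in the degenerate ideal gas. We also derive the low-filling law for a layer emptied by a potential offset, as in the experiment. There the leading dependence on $t_\perp$ comes from the response to the offset and is absent from the equal-time correlations.
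\end{abstract}

\maketitle

The density fluctuations of a lattice Fermi gas show how far its particles are spread out. If the sites are independent, the variance of the total particle number is the sum of the on-site variances. Tunnelling upsets this balance. In a dilute metal each fermion is surrounded by a region that the others avoid, and in a Mott insulator each virtual doublon is accompanied by a nearby hole. In both cases the thermodynamic fluctuations fall below the local ones, and the difference measures the non-local density correlations.

For the two-dimensional Hubbard model, this difference has been measured with cold atoms \cite{Drewes,Hartke} through the fluctuation-dissipation theorem \cite{Zhou}, and computed by quantum Monte Carlo methods \cite{Roy}. Much less has been proved. The charge susceptibility at half filling is bounded \cite{KuboKishi}, certain correlation functions at half filling have a definite sign \cite{Miyao}, and the free energy is analytic at high temperature \cite{Ueltschi}. These results do not say how the density correlations change with a tunnelling amplitude.

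Bilayers make this question accessible, since their inter-layer tunnelling $t_\perp$ can be tuned separately from the in-plane tunnelling $t$ \cite{Koepsell,Gall}. They have been studied numerically \cite{Bouadim,Mou} and, with rigorous asymptotics, in the Hartree--Fock approximation \cite{Langmann}. The closest work to ours is that of Samland, Wurz, Gall and K\"ohl \cite{Samland}. They compared $t_\perp/t=0.4$ with $3.3$ at $U/t\simeq8$ and $T/t=2.2$, by experiment and by simulations of $6\times6\times2$ sites. The larger coupling gave stronger non-local fluctuations and a smaller compressibility at low filling, with a reversal near half filling.

In this work, we turn that comparison into strict inequalities for the infinite lattice, valid for all $U\ge0$. We prove monotonicity in $t_\perp$ at low filling for any temperature (Theorem 1), and at all fillings for $T\gg t$ (Theorem 2). We then show that it fails in the degenerate ideal gas, and we treat the offset scan used in the experiment (Theorem 3). To our knowledge these results are new. The tools are classical: cluster expansions \cite{KP,Park,Ueltschi}, the path representation of dilute quantum gases \cite{Ginibre}, a monotonicity argument in the manner of Griffiths \cite{Griffiths}, and the known spectrum of the two-site model \cite{Avella}.

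We consider two periodic $L\times L$ square lattices with $L$ even, and the Hamiltonian
\begin{equation}
H=-\sum_{\langle ij\rangle,\alpha}t_{ij}\,(\hat c^\dagger_{i\alpha}\hat c_{j\alpha}+\mathrm{h.c.})+U\sum_i\hat n_{i\uparrow}\hat n_{i\downarrow}-\mu\hat N+\frac{\Delta}{2}(\hat N_1-\hat N_2).
\end{equation}
Here $t_{ij}=t\ge0$ within a layer, and $t_{ij}=t_\perp$ on the rungs joining the layers. The offset $\Delta$ is zero until Theorem 3. We measure energies in units of $k_BT$ and write $x=t_\perp/T$ and $u=U/2T$. The pressure is $p=\lim_{L\to\infty}V^{-1}\ln\Tr e^{-H}$ with $V=2L^2$. It gives the filling $n=\partial_\mu p\in(0,2)$, which counts both spins, the compressibility $\kappa=\partial_\mu n$, and the double occupancy $d=-\partial_Up$. The on-site fluctuations are $\delta n^2=n+2d-n^2$. Since $\hat N$ is conserved, the strength of the non-local fluctuations is
\begin{equation}
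A\equiv\delta n^2-\kappa=-\sum_{j\ne i}\big(\langle\hat n_i\hat n_j\rangle-\langle\hat n_i\rangle\langle\hat n_j\rangle\big),
\end{equation}
where $j$ runs over both layers. All these quantities are even in $x$. By particle-hole symmetry, $A$ and $\kappa$ are unchanged under $n\to2-n$.

To control the infinite lattice, we divide it into cells, which are either single sites or rungs. We write $H=\sum_ih_i+\sum_{\langle ij\rangle}W_{ij}$, where $W_{ij}$ is the tunnelling between neighbouring cells and $\|W_{ij}\|\le v$. The parameters may be complex, and $\Real h=(h+h^\dagger)/2$.

\medskip\noindent
\textbf{Lemma.} \emph{There are an absolute constant $g_0$ and a function $v_0(b)>0$ with the following property. Suppose that one of two conditions holds.}

(a) \emph{$\Real h_i\ge-b$, $|\Tr e^{-h_i}|\ge1/b$ and $v\le v_0(b)$.}

(b) \emph{There are non-zero projectors $\Pi_i$, of even fermion parity, with $h_i\Pi_i=\Pi_ih_i=0$, $\Real h_i\ge g(1-\Pi_i)$ and $\Pi_i\Pi_jW_{ij}\Pi_i\Pi_j=0$, where $g\ge g_0\max(1,v^2)$.}

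\noindent\emph{Then the limit defining $p$ is uniform, $p$ is analytic in the parameters, and it differs from its value at $W=0$ by at most one.}
\medskip

To prove this, multiply each $W_{ij}$ by a variable $\omega_{ij}$. Write the value of $\Tr e^{-H}$ at $\omega_{ij}=1$ as its value at $\omega_{ij}=0$ plus a difference, and do so for every bond. All operators are even, so each resulting term factorizes over connected sets of bonds $\gamma$. After division by $\prod_i\Tr e^{-h_i}$, we obtain a gas of non-overlapping polymers $\gamma$. The weight $w(\gamma)$ is the multiple difference of the normalized partition function on $\gamma$. By Cauchy's formula, each difference is at most $(\varrho-1)^{-1}$ times the supremum over $|\omega_{ij}|=\varrho$.

In case (a) take $\varrho=1/v_0$, so that $\Real(\omega_{ij}W_{ij})\ge-1$. In case (b) take $\varrho=\sqrt{g_0}$. For a unit vector $\psi$ and $\psi_\perp=(1-\Pi_i\Pi_j)\psi$,
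\[
|\langle\psi,\omega_{ij}W_{ij}\psi\rangle|\le2\varrho v\|\psi_\perp\|\le\tfrac g5\|\psi_\perp\|^2+5 .
\]
We have $1-\Pi_i\Pi_j\le(1-\Pi_i)+(1-\Pi_j)$, and a cell has at most five neighbours, so the $h_i$ absorb the first term. Also $|\Tr e^{-h_i}|\ge1-15e^{-g}\ge1/2$. In both cases, therefore, $\Real H$ restricted to $\gamma$ is bounded below by a constant times $-|\gamma|$. A cell has at most 16 states, and $\|e^{-H}\|\le\|e^{-\Real H}\|$. Hence $|w(\gamma)|\le[C/(\varrho-1)]^{|\gamma|}$, where $C$ depends at most on $b$.

The number of polymers through a cell grows at most exponentially with their size. For large $\varrho$ we thus have $\sum_{\gamma\ni i}|w(\gamma)|e^{2\,\mathrm{cells}(\gamma)}\le1$. Under this condition, the Koteck\'y--Preiss theorem \cite{KP} expresses the logarithm as a sum over clusters. The absolute values of the clusters through a given cell sum to at most one, even when weighted exponentially in their size. This proves the Lemma.

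We first determine the equation of state at low filling. Fix $M$, let $t\le M$, and take rungs as cells, with $\Pi_i$ projecting on the empty rung. Allow $x$ and $U$ to move in complex discs of radius one around any non-negative values $x_0$ and $U_0$. Condition (b) holds with $g=-\Real\mu-x_0-2$ once $|e^{\mu}|e^{x_0}$ is below a constant depending only on $M$. There $p$ is a bounded analytic function of $e^\mu$.

Let $\mathcal G$ be the one-particle propagator of the bilayer over unit imaginary time, without the chemical potential. Let $Z_{\uparrow\downarrow}$ be the corresponding partition function of two particles of opposite spin. With $\zeta=2e^\mu\operatorname{tr}\mathcal G/V$, the sectors of one and two particles give
\begin{equation}
p=\zeta-\frac K2\zeta^2+O(\zeta^3),\qquad
K=\frac V2\left[\frac{\operatorname{tr}\mathcal G^2}{(\operatorname{tr}\mathcal G)^2}+1-\frac{Z_{\uparrow\downarrow}}{(\operatorname{tr}\mathcal G)^2}\right].
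\label{eos}
\end{equation}
The limit $L\to\infty$ is understood. The factor $\operatorname{tr}\mathcal G/V$ is $\cosh x$ times the return amplitude in one layer, and its modulus is comparable to $e^{x_0}$ on the disc. The error constant therefore depends only on $M$. The exchange term is
\[
V\frac{\operatorname{tr}\mathcal G^2}{(\operatorname{tr}\mathcal G)^2}=\Gamma\,(1+\tanh^2x),\qquad \Gamma=\frac{I_0(4t)^2}{I_0(2t)^4}\ge1,
\]
where $I_0$ is the modified Bessel function.

For real parameters, the interaction term is an average $\E$ over two independent closed paths with positive weights. Each path consists of an in-plane walk and an independent layer index $\nu(\tau)=\pm1$, which flips with amplitude $x$. Let $\R$ be the in-plane separation at $\tau=0$, and let $\sigma(\tau)$ be the product of the two layer indices. Put $f(\tau)=u$ when the in-plane positions coincide and $f(\tau)=0$ otherwise. The interaction then has the action $J+\tilde J$, with $J=\int_0^1f\,d\tau$ and $\tilde J=\int_0^1f\sigma\,d\tau$. Averaging over the initial layers, we define
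\[
\varphi^\pm_\R=\E\big[(1\pm\sigma(0))\,e^{-J-\tilde J}\big].
\]
This is the mean Boltzmann factor for particles starting in the same ($+$) or in different ($-$) layers. It follows that
\begin{equation}
K=\tfrac12\Big[\Gamma(1+\tanh^2x)+\sum_\R(2-\varphi^+_\R-\varphi^-_\R)\Big].
\label{K}
\end{equation}

The key observation is that \emph{both $\varphi^+_\R+\varphi^-_\R$ and $\varphi^-_\R$ are non-increasing in $x$}. Indeed, the symmetry $\sigma\to-\sigma$ gives
\begin{equation}
\varphi^+_\R+\varphi^-_\R=2\,\E[e^{-J}\cosh\tilde J],\qquad
\varphi^-_\R=\E\big[e^{-J}(\cosh\tilde J+\sigma(0)\sinh\tilde J)\big].
\end{equation}
For fixed in-plane walks, both are series in even correlation functions of $\sigma$, with non-negative coefficients independent of $x$. Inserting $\nu$ twice reverses the sign of $x$ between the two insertions. For $\tau_1\le\dots\le\tau_{2k}$ we therefore have
\[
\E[\sigma(\tau_1)\cdots\sigma(\tau_{2k})]=\left(\frac{\cosh\vartheta x}{\cosh x}\right)^2,\qquad
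\vartheta=1-2\sum_{j=1}^k(\tau_{2j}-\tau_{2j-1})\in[-1,1].
\]
This is non-increasing for $x\ge0$, because $\vartheta\tanh\vartheta x\le\tanh x$. The observation follows.

Next, we eliminate $\zeta$ in favour of $n$ and obtain the compressibility and the pressure,
\begin{equation}
\kappa=n-Kn^2+O(n^3),\qquad p=n+\tfrac12Kn^2+O(n^3).
\label{kp}
\end{equation}
The double occupancy is $d=\frac14\varphi^+_0n^2+O(n^3)$. The term $\varphi_0^+$, for which we have no monotonicity, cancels when we subtract the thermodynamic from the on-site fluctuations:
\begin{equation}
A=Fn^2+O(n^3),\qquad
F=\tfrac12\Big[\Gamma(1+\tanh^2x)-\varphi^-_0+\sum_{\R\ne0}(2-\varphi^+_\R-\varphi^-_\R)\Big].
\label{F}
\end{equation}
Thus exchange and repulsion act in the same direction.

\medskip\noindent
\textbf{Theorem 1.} \emph{For every $M$ there is $n_0>0$ with the following property. Let $t/T\le M$, $U\ge0$, $x>0$ and $0<n\le n_0/\cosh^2x$. Then, at fixed filling,}
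\begin{equation}
\frac{\partial A}{\partial x},\quad-\frac{\partial\kappa}{\partial x},\quad2\frac{\partial p}{\partial x}\ \ \ge\ \ \frac{n^2\tanh x}{2\cosh^2x}\ >0 .
\end{equation}

To prove this, note that Eqs.~(\ref{K}) and (\ref{F}) and the key observation give
\begin{equation}
\partial_xK,\ \partial_xF\ \ge\ \Gamma\tanh x/\cosh^2x .
\label{slope}
\end{equation}
Since $n$ increases with $\mu$, small $n$ lies in the domain of Eq.~(\ref{eos}). The remainders in Eqs.~(\ref{kp}) and (\ref{F}) are analytic and uniformly $O(n^3)$ on the complex discs. By Cauchy's estimate, so are their first two $x$-derivatives. The remainders are also even in $x$, so their first derivatives are bounded by $C(M)\,n^3\tanh x$. For small $n_0$ this is at most half of the leading term, which proves the theorem.

At the temperature of Ref.~\cite{Samland}, $\Gamma\approx1.85$. Equation~(\ref{slope}) then shows that $K$ and $F$ both rise by more than $0.72$ between $t_\perp/t=0.4$ and $3.3$, whatever the value of $U\ge0$.

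We now turn to arbitrary filling, including the Mott regime.

\medskip\noindent
\textbf{Theorem 2.} \emph{For every $M$ there is $\epsilon>0$ such that $t/T\le\epsilon$ implies $\partial A/\partial t_\perp>0$ at fixed filling, for all $U\ge0$, all $0<n<2$ and all $0<t_\perp/T\le M$.}
\medskip

We prove this first for isolated rungs and then restore $t$. We may assume $\epsilon\le1\le M$. Put $q=\hat n-1$, $y=n-1$ and $m=\mu-u$, so that a site has the energy $uq^2-mq$ up to a constant. By symmetry we take $m\le0$, and we write $\eta=e^{-\mu}=e^{|m|-u}$. If $\mu_0(M)$ is large enough, Theorem 1 covers $\mu\le-\mu_0$. It remains to treat $\eta\le e^{\mu_0}$. In this proof, the constants in $\gtrsim$, $\asymp$ and $O(\cdot)$ depend only on $M$.

For $t=0$, write $a=e^{-u}$, $c=\cosh x$, $s=\sinh x$ and $r=\sqrt{u^2+4x^2}$. We multiply all Boltzmann weights of a rung by $e^u$. The states with $q_1+q_2=\pm2$ then have the weight $ae^{\pm2m}$, and those with $q_1+q_2=\pm1$ have the weight $4ce^{\pm m}$. The neutral sector consists of three triplet states of weight $e^u$, an odd doublon--hole state of weight $a$, and two singlets of weights $e^{\pm r}$. Its weights for a doublon--hole pair and for two singly occupied sites are
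\[
D=a+\cosh r-\frac ur\sinh r,\qquad S=3e^u+\cosh r+\frac ur\sinh r .
\]
With $Z_0=D+S$, define
\[
Z=Z_0+8c\cosh m+2a\cosh2m,\qquad Y=\partial_mZ,\qquad X=2a\cosh2m-D .
\]
Then $y=Y/2Z$ and $A=y^2-X/Z$. Let a prime denote $\partial_x$ at fixed $m$. The chain rule gives
\begin{equation}
\frac{\partial A}{\partial x}\bigg|_n=\frac{\Phi}{Z\mathcal N},\qquad
\Phi=D'\mathcal N+(\partial_mX)(ZY'-YZ')+X(Z'\partial_mY-YY'),
\end{equation}
where $\mathcal N=Z\partial_mY-Y^2=2Z^2\kappa$. Explicitly,
\begin{align*}
\mathcal N&=64c^2+16a^2+8c(Z_0+9a)\cosh m+8aZ_0\cosh2m+8ac\cosh3m,\\
ZY'-YZ'&=8(sZ_0-cZ_0'-3as)\sinh m-4aZ_0'\sinh2m-8as\sinh3m,\\
Z'\partial_mY-YY'&=64cs+8(cZ_0'+6as)\cosh m+8aZ_0'\cosh2m+16as\cosh3m .
\end{align*}
Introduce $E=D-2a$, $\Omega=D'S-DS'$ and $\Psi=\Omega+8(cD'-sE)$. The terms in $\cosh4m$ and $\cosh5m$ cancel in $\Phi$, leaving
\begin{equation}
\Phi=k_0+2k_1(\cosh m-1)+2k_2(\cosh2m-\cosh m)+2k_3(\cosh3m-\cosh m),
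\label{Phi}
\end{equation}
with
\begin{align*}
k_0&=8(c+a)(\Psi+4aD'+2aS'),&k_1&=4c\Omega+4a\Psi+8ac(2D'+S'+8s),\\
k_2&=4a\Omega+64asc,&k_3&=4a(2sS-cS').
\end{align*}
Three estimates show that these coefficients are positive.

(i) \emph{$\Omega\ge2e^uD'$.} With $\theta=(u/r)(\coth r-1/r)\ge0$, we have
\[
D'=4x\frac{\sinh r}r(1-\theta),\qquad S'=4x\frac{\sinh r}r(1+\theta).
\]
The inequality $\coth r-1/r\le\tanh r$ and the decrease of $\tanh r/r$ give $\theta\le(u/r)\tanh r\le\tanh u$. Hence $0<S'\le e^{2u}D'$ for $x>0$. In the identity
\[
\Omega=3e^uD'-aS'+8x\frac{\sinh r}r\Big(\frac ur\sinh r-\theta\cosh r\Big),
\]
the last term is non-negative, and the claim follows. Since $e^{2r}-1\ge2r+2r^2$, we also have $1-\theta\ge1/(1+r)$. Therefore $\Omega\gtrsim xe^{2u}/(1+u)^2$.

(ii) \emph{$\Psi\ge\Omega/4$.} We have $E\ge0$, because $D=2a$ at $x=0$ and $D'\ge0$. Moreover,
\[
\frac r{4x}D'-E=(e^{-u}-e^{-r})+\frac ur\Big(\frac{\sinh r}r-e^{-r}\Big)\ge0 .
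\]
If $r\le4x$, this gives $cD'\ge sE$, so $\Psi\ge\Omega$. If $r>4x$, then $u>\sqrt3\,r/2$. Using $r\le(2/e)e^{r/2}$ and $s/x\le e^{r/4}$, we get $rs/x\le\frac34e^u$. Thus $8sE\le2(rs/x)D'\le\frac34\Omega$ by (i).

(iii) \emph{$k_3\ge16s$.} The part of $S$ that comes from opposite spins is $S-2e^u=2e^uc^2\varphi^-_0$, evaluated at $t=0$. By the key observation, $(S-2e^u)/c^2$ is non-increasing in $x$. This is the inequality $2sS-cS'\ge4se^u$.

Equation~(\ref{Phi}) now yields
\[
\Phi\ \ge\ 2c\,\Omega\cosh m+32s(\cosh3m-\cosh m)\ \gtrsim\ x\left[\frac{e^{2u+|m|}}{(1+u)^2}+e^{3|m|}\right].
\]
For $\eta\le e^{\mu_0}$, the explicit formulas give $Z\asymp e^u$ and $\mathcal N\asymp e^{u+|m|}$. Hence, at $t=0$,
\begin{equation}
\kappa\asymp\eta,\qquad B\equiv\frac{\partial A}{\partial(x^2)}\bigg|_n\gtrsim\lambda,\qquad\lambda\equiv(1+u)^{-2}+\eta^2 .
\label{rung}
\end{equation}

Deep in the Mott regime $\lambda$ is small, so we need a relative bound on the effect of $t$. We claim that, in a complex disc $|t|\le t_1(M)$, the functions $A$ and $y$ are analytic, and that their first derivatives with respect to $m$ and $x^2$ are $O(\lambda)$ and $O(\eta)$, respectively.

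For $|\mu|\le\mu_0$ we have $\lambda\asymp\eta\asymp1$. Take rungs as cells, with the energies of Eq.~(1). Then $h_i$ is bounded below uniformly in $U\ge0$, and $\Tr e^{-h_i}\ge1$. Condition (a) therefore holds in complex neighbourhoods of fixed size. The claim follows from Cauchy's estimate and evenness in $x$.

For $\mu\ge\mu_0$, take sites as cells, with $h=uq^2-mq$ and $\Pi$ projecting on single occupancy. Condition (b) holds for complex $|t|,|x|\le M+1$ whenever $\Real u-|\Real m|\ge g_1$, for a suitable $g_1(M)\ge1$. We choose $\mu_0\ge4g_1$. The pressure $\tilde p$ of this Hamiltonian is bounded, even in $m$ and $2\pi i$-periodic in $m$. Shifting the contour in its Fourier coefficients gives
\[
\tilde p=p_0(u)+2\sum_{k\ge1}\pi_k(u)\,e^{-ku}\cosh km,\qquad|\pi_k(u)|\le Ce^{kg_1}\quad(\Real u>g_1).
\]
Cauchy's estimate in this half-plane gives $\partial_u\pi_k=O(e^{kg_1}/u)$ for real $u\ge\mu_0$.

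To bound $p_0$, set $m=0$ and multiply all tunnelling amplitudes by a common complex factor. Condition (b) allows its modulus to be of order $\sqrt{\Real u}$. The lattice is bipartite, so $\tilde p$ is even in this factor. Schwarz's lemma then gives $p_0-\ln2=O(1/\Real u)$, and hence $\partial_up_0=O(u^{-2})$. Finally, $y=\partial_m\tilde p=O(\eta)$, and
\begin{align*}
A&=-\partial_u\tilde p-y^2-\partial_m^2\tilde p\\
&=-\partial_up_0-y^2+2\sum_{k\ge1}\big[(k-k^2)\pi_k-\partial_u\pi_k\big]e^{-ku}\cosh km
=O(u^{-2}+\eta/u+\eta^2)=O(\lambda).
\end{align*}
The essential point is that $k-k^2$ vanishes for $k=1$. The same bounds hold for the $m$-derivatives, term by term, and for the $x^2$-derivatives, by Cauchy's estimate. This proves the claim.

By the claim and Eq.~(\ref{rung}), $|\partial_my|\asymp\eta$ persists in a smaller disc of fixed radius in $t$. There $B=\partial_{x^2}A-(\partial_mA)(\partial_{x^2}y)/\partial_my$ is analytic and $O(\lambda)$. Thus $B(t)=B(0)+O(t\lambda)$, which is positive for $t\le\epsilon(M)$. This completes the proof of Theorem 2.

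The non-local fluctuations therefore have no reversal near half filling in this regime, but the compressibility can have one. At $t=0$ and $n=1$ we have $\kappa=4(c+a)/Z$, and
\begin{equation}
\frac{\partial\ln\kappa}{\partial(x^2)}\bigg|_{x=0}=\frac{(1-e^{-u})(u-1-e^{-u})}{2u(1+e^{-u})^2}.
\end{equation}
Weak inter-layer tunnelling raises $\kappa$ if $U>U_*$ and lowers it if $U<U_*$. Here $U_*\approx2.56\,T$ is fixed by $u=1+e^{-u}$. For given $U\ne U_*$, the sign persists at small $t$ by case (a) of the Lemma. The value $U/T\approx3.6$ of Ref.~\cite{Samland} lies above this threshold.

No monotonicity theorem can hold at all fillings and temperatures. To see this, take $U=0$, fix $0<n<1$ and $t>0$, and restore the units of temperature. Let $n_\parallel(\mu)$ and $\kappa_\parallel(\mu)$ refer to a single layer. Then $n=\frac12[n_\parallel(\mu+t_\perp)+n_\parallel(\mu-t_\perp)]$, and $\delta n^2=n-n^2/2$ is independent of $t_\perp$. Expanding at fixed $n$ gives
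\begin{equation}
\frac{\partial A}{\partial(t_\perp^2)}\bigg|_{t_\perp=0}=-\frac T2\,\kappa_\parallel\,\partial_\mu^2\ln\kappa_\parallel .
\end{equation}
As $T\to0$, $\mu$ tends to a point of $(-4t,0)$. There $\kappa_\parallel$ converges, with its derivatives, to twice the density of states $\rho(\mu)=[4\pi t\,\mathrm{agm}(1,|\mu|/4t)]^{-1}$. The arithmetic-geometric mean $\mathrm{agm}(1,k)$ is concave, being a limit of compositions of concave increasing means. It is also strictly increasing, so $\partial_\mu^2\ln\rho>0$. At every such filling and low enough temperature, weak inter-layer tunnelling thus \emph{lowers} $A$ and raises $\kappa$. In particular, $n_0$ in Theorem 1 must tend to zero as $T/t\to0$.

We finally compare with the way low filling is reached in Ref.~\cite{Samland}. There the offset $\Delta$ empties layer 1 while $\mu$ stays near $U/2$. The measured slope is $\chi=-2\,\partial_\Delta n_1$, whereas the equal-time sum rule involves $\partial_\mu n_1$. That static response and equal-time fluctuations differ for a non-conserved quantity, here $\hat N_1-\hat N_2$, is well known \cite{Duchon,Frerot}. We therefore distinguish the true strength $A_1=\delta n_1^2-T\partial_\mu n_1$ from the inferred strength $\tilde A_1=\delta n_1^2-T\chi$.

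\medskip\noindent
\textbf{Theorem 3.} \emph{Fix any $t,U\ge0$ and $t_\perp,T>0$, and let $\mu=U/2$. As the offset drives $n_1$ to zero,}
\begin{equation}
A_1=n_1+O(n_1^2),\qquad
\tilde A_1=n_1-2\sqrt2\,\frac T{t_\perp}\,n_1^{3/2}+O(n_1^2).
\label{bias}
\end{equation}

For the proof we set $T=1$ again and take sites as cells. Their energies are $uq^2+(\pm\Delta/2-m)q$. Let $\Pi$ project on the empty state in layer 1 and on the doubly occupied state in layer 2, and subtract the energies of these states. For large $\Delta$, condition (b) holds with $g=\Delta/10$, for $|\Real m|\le\Delta/4$ and for complex offsets within $\Delta/4$ of $\Delta$. It continues to hold if all tunnelling amplitudes are multiplied by a factor of order $\sqrt\Delta$. The pressure is even in this factor, so all orders beyond the second sum to $O(\Delta^{-2})$.

At second order, either spin can cross a rung at the cost $\Delta-U$. All other processes are exponentially suppressed. At $m=0$, with the subtracted energies restored,
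\[
\tilde p=\frac\Delta2-u+\frac{x^2}{\Delta-U}+O(\Delta^{-2}).
\]
We have $n_1=1+\partial_m\tilde p-2\partial_\Delta\tilde p$, and $\partial_m\tilde p$ vanishes at $m=0$ by symmetry. Cauchy's estimate allows us to differentiate the remainder, which gives
\[
n_1=2x^2\Delta^{-2}+O(\Delta^{-3}),\qquad\chi=8x^2\Delta^{-3}+O(\Delta^{-4}).
\]
Hence $\chi=2\sqrt2\,n_1^{3/2}/x+O(n_1^2)$. In addition, $n_1$ is bounded and $2\pi i$-periodic on the strip $|\Real m|\le\Delta/4$. Its Fourier series gives $\partial_\mu n_1=O(e^{-\Delta/4})$ at $m=0$.

It remains to bound the double occupancy $d_1=\langle P^\dagger P\rangle$, where $P=\hat c_{i\downarrow}\hat c_{i\uparrow}$ for a site $i$ of layer 1. We have $[H,P]=-\Delta P+P_1$. The operator $P_1$ is a sum of ten bounded terms, each ending in an annihilator at $i$, so $\langle P_1^\dagger P_1\rangle=O(n_1)$. Expand $d_1$ in transitions between eigenstates of $H$. Those that lower the energy by at most $\Delta/2$ contribute at most $4\langle P_1^\dagger P_1\rangle/\Delta^2$. The others contribute at most $e^{-\Delta/2}$, by the ratio of their Boltzmann weights. Therefore $d_1=O(n_1^2)$ and $\delta n_1^2=n_1+O(n_1^2)$, which proves Eq.~(\ref{bias}).

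Of any two non-zero couplings, the larger one thus gives the larger $\tilde A_1$ at low enough $n_1$. This proves the reported trend in the experiment's own protocol, for all $t$, $U$ and $T$. Its interpretation changes, however. In this limit almost every atom in layer 1 is a virtual excitation bound to a hole in layer 2, and the true correlations are saturated at $A_1\simeq n_1$. The leading dependence on $t_\perp$ comes entirely from the polarizability $\chi$.

In conclusion, we have proved that inter-layer tunnelling strictly strengthens the non-local density fluctuations of the Hubbard bilayer for all repulsive interactions, at low filling for any temperature and at all fillings for $T\gg t$. We have also shown that the trend fails in the degenerate ideal gas, and that an offset scan adds a response term to it. The constants $n_0$ and $\epsilon$ supplied by the proofs are small and have not been optimized. The theorems therefore do not certify the intermediate fillings at $T=2.2\,t$, and for the offset scan they cover only low filling. Site-resolved measurements of the equal-time correlations in both layers could test Eqs.~(\ref{F}) and (\ref{bias}) directly.

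\end{document}
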